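\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\renewcommand{\hat}{\widehat}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\allowdisplaybreaks
\title{Distribution-Free Residual Stability and Conditional Coverage\\ of the Conformal Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Full conformal prediction guarantees coverage on average over training samples.
Coverage for the sample at hand is known to follow from stability of the fitted
residuals, a property that has so far been assumed or derived from regularity
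conditions. We prove that the Lasso always has this property. For independent and
identically distributed data with a bounded response, the probability that one
more observation moves the residuals by a fixed root mean square amount is
$O(\sqrt{\log n/n})$, uniformly over all distributions, dimensions and tuning
parameters. The same holds for least squares with any even convex penalty.
Outside an event of this probability, the training-conditional coverage of the
unmodified conformal set lies between two numbers computed from a single fit. Both
are close to the nominal level unless the training residuals pile up at the
cutoff. With a slower rate, the guarantee allows any data-driven choice of the
tuning parameter from a wide range. The rate $n^{-1/2}$ cannot be improved, and
evenness cannot be dropped: the nonnegative Lasso can have conditional coverage
near zero with probability bounded away from zero.
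\end{abstract}

\section{Introduction}

Full conformal prediction \citep{VGS05,LGRTW18} accepts a candidate response if,
after the model is refitted with the candidate included, its residual is not among
the largest. It uses every observation for both fitting and calibration, and its
coverage guarantee needs no model. For the Lasso, \citet{Lei17} showed how to
compute the prediction set exactly by following a piecewise linear path.

The guarantee is an average over training samples, whereas a user has only one.
For split conformal prediction the distinction is harmless \citep{Vovk12}. For full
conformal prediction it is not. \citet{BB23} constructed an algorithm whose
coverage given the training data is nearly zero with probability about $\alpha$,
the nominal error level. The guarantee is also lost if the tuning parameter is
chosen from the training data, as it usually is.

These difficulties concern how much the training residuals move when a point is
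added. \citet{Lei17} called this \emph{residual stability}, observed in experiments
that the Lasso has it even when its active set changes often, and proposed it as a
subject for further study. \citet{LB25} and \citet{Amann25} later proved that an
average form of it, called in-sample stability, implies training-conditional
coverage of slightly inflated conformal sets. Amann also removed the inflation
under a continuity condition.

It has remained unclear when the Lasso is stable in this sense. It is not uniformly
stable \citep{XCM12}, and stability cannot be certified by black-box tests
\citep{KB23}. Bagging enforces it, but changes the estimator \citep{SBW24}. The
usual bounds for penalized estimators use strong convexity and bounded features
\citep{BE02,Ndiaye22}, and recent leave-one-out theory for general penalties uses
strong convexity and Gaussian designs \citep{Bellec26}. \citet{GC25} proved
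conditional validity, also after tuning, for ridge-penalized estimators in a linear
model with elliptical design and dimension proportional to $n$. For the Lasso they
gave heuristic and numerical evidence.

In this paper we show that no condition on the design, the dimension, the model or
the tuning parameter is needed. Least squares with an even convex penalty is
residual stable for every distribution with a bounded response
(Theorem~\ref{thm:stab}). The main step is to prove that the minimized objective is
unlikely to jump between two consecutive sample sizes. We do so by comparing the
estimator with a ridge regression whose kernel is built from the estimator's own
fits on subsamples.

The stability theorem is accompanied by three further results.
\begin{enumerate}
\item The conditional coverage of the conformal set can be bounded above and below
using only the training residuals. The bounds hold simultaneously over levels and
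tuning parameters, so they apply after cross-validation.
\item The same bounds hold for an interval whose end points come from two convex
programs. This applies to penalties, such as the group Lasso, that have no
piecewise linear path.
\item The failure probability $\sqrt{\log n/n}$ is optimal for the Lasso up to the
logarithm. Convexity alone is not enough: adding a sign constraint to the Lasso
can destroy both stability and conditional coverage.
\end{enumerate}

Section~\ref{sec:back} fixes the setting. Section~\ref{sec:main} proves the positive
results, Section~\ref{sec:ex} gives the two lower bounds, and
Section~\ref{sec:disc} discusses what remains open.

\section{Background}\label{sec:back}

\subsection{Conformal prediction with a symmetric penalty}

Let $Z_i=(X_i,Y_i)\in\R^p\times\R$, $1\le i\le n+1$, be independent and identically
distributed, with $n\ge2$. The training sample is $D=(Z_1,\dots,Z_n)$, and $P_D$ and
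$\E_D$ denote probability and expectation given $D$. A prime denotes transposition.
The estimator minimizes
\begin{equation}\label{eq:obj}
\mathcal L(\beta)=\frac12\sum_{i=1}^n(Y_i-X_i'\beta)^2+\Omega(\beta).
\end{equation}

\begin{definition}
A \emph{symmetric penalty} is a lower semicontinuous convex function
$\Omega:\R^p\to[0,\infty]$ with $\Omega(0)=0$ and $\Omega(-\beta)=\Omega(\beta)$.
\end{definition}

The penalty may depend on $n$ and $p$ but not on the data. The definition covers
ordinary least squares, ridge regression, the Lasso $\lambda\|\beta\|_1$, the elastic
net, the group and generalized Lasso, the nuclear norm and their constrained forms,
with or without an unpenalized intercept. By evenness $\mathcal L$ is constant along
each of its directions of recession, so a minimizer exists
\citep[Theorem 27.1]{Rock70}. The residuals $\hat r_1,\dots,\hat r_n$ are unique by
strict convexity of the loss.

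Add the term $\frac12(y-X_{n+1}'\beta)^2$ to \eqref{eq:obj}, and let
$r_1(y),\dots,r_{n+1}(y)$ be the residuals of this augmented fit. For real $a$, let
$\hat q_a$ be the $\lceil(1-a)(n+1)\rceil$th smallest of
$|\hat r_1|,\dots,|\hat r_n|$. It is $-\infty$ if this index is below $1$ and
$+\infty$ if it is above $n$. Define $q_a(y)$ in the same way from
$|r_1(y)|,\dots,|r_n(y)|$. For $\alpha\in(0,1)$ put
\begin{align*}
\hat C_\alpha&=\{y:|r_{n+1}(y)|\le q_\alpha(y)\},\\
\hat C_\alpha^{\,\epsilon}&=\{y:|r_{n+1}(y)|\le q_\alpha(y)+\epsilon\},\\
\hat I_\alpha&=\{y:|r_{n+1}(y)|\le \hat q_\alpha\}.
\end{align*}
These are the full conformal set at $X_{n+1}$, the inflated set of \citet{LB25}, and
the shortcut set of \citet{Amann25}. Exchangeability gives
$P(Y_{n+1}\in\hat C_\alpha)\ge1-\alpha$. Our object is the random variable
$P_D(Y_{n+1}\in\hat C_\alpha)$.

\subsection{Residual stability}

We measure the effect of the new observation by
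\[
\Delta_n^2=\frac1n\sum_{i=1}^n\{r_i(Y_{n+1})-\hat r_i\}^2 .
\]
Let $V_n$ be the minimum of \eqref{eq:obj}, and let $V_{n+1}$ be the minimum of the
augmented objective at $y=Y_{n+1}$. For $\theta\ge0$ define
\[
W_\theta=(V_{n+1}-\theta n)_+-(V_n-\theta n)_+,\qquad\text{so that}\quad
0\le W_\theta\le W_0=V_{n+1}-V_n .
\]
Throughout, $\delta_n=(\log n)/n$. The letter $C$ denotes constants that depend only
on their subscripts, and are absolute if there are none.

\section{Residual stability and conditional coverage of Lasso}\label{sec:main}

\subsection{A distribution-free bound on the effect of one observation}

\begin{theorem}\label{thm:stab}
Let $\Omega$ be a symmetric penalty and suppose that $|Y|\le1$. For all
$\epsilon,\theta\in(0,1)$,
\begin{equation}\label{eq:incr}
\E W_0\le Cn\,\delta_n^{1/5},\qquad \E W_\theta\le C_\theta\, n\,\delta_n^{1/2},
\end{equation}
and consequently
\begin{equation}\label{eq:stab}
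\E\Delta_n^2\le C\delta_n^{1/5},\qquad P(\Delta_n>\epsilon)\le C_\epsilon\,\delta_n^{1/2}.
\end{equation}
\end{theorem}

Two remarks explain where the difficulty lies.

\begin{remark}
A standard strong convexity argument gives
$n\Delta_n^2\le2W_0\le(Y_{n+1}-X_{n+1}'\hat\beta)^2$ for any minimizer $\hat\beta$ of
\eqref{eq:obj}. Stability is therefore easy if the prediction error is known to be
moderate. No such bound holds over all distributions, even when $|Y|\le1$.
\end{remark}

\begin{remark}
Since $0\le V_n\le n/2$, for a fixed penalty and distribution the increments are
small for most $n$. This says nothing about any particular $n$.
Section~\ref{sec:nn} shows that a convex penalty that is not even can place a jump
of order $n$ at a prescribed sample size.
\end{remark}

To prove the theorem we draw $N>n+1$ independent points, condition on them, and
order them uniformly at random. The first $n+1$ have the law of
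$Z_1,\dots,Z_{n+1}$. So it suffices to prove \eqref{eq:incr} for a fixed matrix
$\mathbf X\in\R^{N\times p}$ and a fixed $y\in[-1,1]^N$, with $N$ of our choice and
only the ordering random. For the rest of this subsection we use the following
notation.
\begin{itemize}
\item The random ordering is $i_1,\dots,i_N$, and $S_j=\{i_1,\dots,i_j\}$. We write
$S=S_n$, $T=S_{n+1}$ and $z=i_{n+1}$.
\item For $A\subseteq\{1,\dots,N\}$, $V(A)$ is the minimum of the objective on the
points in $A$. Thus $0\le V(A)\le|A|/2$. We put $v=\E V(T)/n$.
\item $\beta^A$ is a fixed minimizer, and $f^A=\mathbf X\beta^A\in\R^N$.
\item $y-f^A=r^A+g^A$, where the residual vector $r^A$ vanishes outside $A$ and the
vector $g^A$ of prediction errors vanishes on $A$.
\end{itemize}

\subsubsection{Comparison with a ridge regression}

Define the nonrandom $N\times N$ matrices
\[
K=n^{-1}\,\E\{f^S(f^S)'\},\qquad Q=I+K .
\]
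The ellipsoid defined by $K$ plays the part of the John ellipsoid of a symmetric
convex body \citep{John48}. Let $M^A$ be the inverse of the principal submatrix
$Q_A$, padded with zeros, and put
\[
H(A)=y'M^Ay,\qquad \tau=n^{-1}\,\E\tr M^S .
\]
Then $M^A$ maps responses to residuals in ridge regression with kernel $K$. The
number $\tau\in[0,1]$ is its average residual degrees of freedom per observation.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item[(i)] $\frac12\|r^T-r^S\|^2\le V(T)-V(S)\le r^T_z\,g^S_z$.
\item[(ii)] $nv\le6\,\E H(T)$ and $V(T)^2\le11\,nH(T)$.
\item[(iii)] $\E\{(g^S)'Q^{-1}g^S\}\le4nN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The optimality condition for $\beta^A$ is
\begin{equation}\label{eq:opt}
\langle r^A,\mathbf X\beta-f^A\rangle\le\Omega(\beta)-\Omega(\beta^A)
\quad\text{for all }\beta .
\end{equation}
It gives
$\langle r^S,f^T-f^S\rangle\le\Omega(\beta^T)-\Omega(\beta^S)\le\langle r^T,f^T-f^S\rangle$.
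On $T$ we have $f^T-f^S=r^S+g^S-r^T$. Adding $\frac12\|r^T\|^2-\frac12\|r^S\|^2$ to
all three terms shows that $V(T)-V(S)$ lies between $\frac12\|r^T-r^S\|^2$ and
$r^T_zg^S_z-\frac12\|r^T-r^S\|^2$. This proves (i).

Taking $\beta=0$ in \eqref{eq:opt} gives $\langle r^A,f^A\rangle\ge\Omega(\beta^A)$.
Hence $\langle r^A,y\rangle$ is at least each of $\|r^A\|^2$,
$\langle r^A,f^A\rangle$ and $V(A)$. Put $s=\langle r^T,y\rangle$. Then
$s^2\le(n+1)\|r^T\|^2$, so $s\le n+1$. Now take $\beta=\pm\beta^A$ in the condition
for $T$. This is the essential use of evenness, and it gives
\[
|\langle r^T,f^A\rangle|\le s+V(A)\quad\text{for every }A.
\]
Squaring and averaging over sets $A$ of size $n$ yields
$(r^T)'Kr^T\le(2/n)\{s^2+\E V(S)^2\}\le4s+nv$. By the Cauchy--Schwarz inequality,
\[
s^2\le\{(r^T)'Qr^T\}\,H(T)\le(5s+nv)H(T).
\]
The second claim in (ii) follows from $V(T)\le s$ and $5s+nv\le11n$. Since
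$nv\le\E s$, we also get $(\E s)^2\le6\,\E s\,\E H(T)$, which gives the first.

Finally $g^S=(y-r^S)-f^S$. Here $\|y-r^S\|^2\le\|y\|^2\le N$ and
$\E\{(f^S)'Q^{-1}f^S\}=n\tr(Q^{-1}K)\le nN$. As $Q^{-1}\preceq I$, this proves (iii).
\end{proof}

We need some facts about $M^A$. If $i\notin A$ and $m$ is the $i$th column of
$M^{A\cup\{i\}}$, block inversion gives $M^{A\cup\{i\}}-M^A=mm'/m_i$. Also
$\|m\|^2\le m_i\le1$, because $0\preceq M^{A\cup\{i\}}\preceq I$. Thus $M^A$
increases with $A$ in the semidefinite order, and each added point raises the trace
by at most one. Exchanging a point therefore changes the trace by at most one, and
Azuma's inequality gives
\begin{equation}\label{eq:azuma}
P(|\tr M^S-n\tau|>\mu n)\le\pi_0:=2e^{-\mu^2n/2}.
\end{equation}
Let $Q^A\succeq I$ be the Schur complement of $Q_A$ in $Q$, indexed by $A^c$. Put
\[
w_i(A)=M^{A\cup\{i\}}_{ii}=1/Q^A_{ii}\in(0,1]\quad(i\notin A),
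\qquad w_i(A)=1\quad(i\in A).
\]
Each $w_i(A)$ increases with $A$. In the next two lemmas we assume that $n$ exceeds
an absolute constant, and that
\[
n^{-1/4}\le\mu\le1/8,\qquad n/\mu\le N\le n^2,\qquad k=\lceil\mu n\rceil .
\]

\subsubsection{Few residual degrees of freedom}

If the responses had independent random signs, the expectation of $H(A)$ would be
at most $\tr M^A$. The next lemma says that on a random subsample no fixed response
vector is much harder to fit. It is in the spirit of the theorem of \citet{WW01}
that symmetric distributions maximize the probability that a random convex hull
contains the origin.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item[(i)] $\E H(T)\le n\tau+1+(n+1)^2/N$.
\item[(ii)] If $\tau\le8\mu$ and $n\ge C_\mu$, then $P\{H(T)\ge20\mu n\}<1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $A$ and write $w_i=w_i(A)$. For $i,l\notin A$ put
$R_{il}=\sqrt{w_iw_l}\,(Q^A-I)_{il}$. This matrix is positive semidefinite with
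diagonal $1-w_i<1$. By the Schur product theorem, the matrix with entries
\[
\tilde R_{il}=\sqrt{w_iw_l}\,\frac{R_{il}}{1-R_{il}^2}
=\sqrt{w_iw_l}\,\sum_{t\ge0}R_{il}^{2t+1}
\]
is also positive semidefinite. Its diagonal is $(1-w_i)/(2-w_i)\le1/2$. For
$i\ne l$, inverting the $\{i,l\}$ block of $Q^A$ gives
$M^{A\cup\{i,l\}}_{il}=-\tilde R_{il}$. Hence
\[
\sum_{i\ne l\in A^c}y_iy_l\,M^{A\cup\{i,l\}}_{il}
\le\sum_{i\in A^c}\tilde R_{ii}\le|A^c|/2 .
\]
For $2\le j\le N/2$ it follows that
\begin{equation}\label{eq:pair}
\E\big[y_{i_{j-1}}y_{i_j}M^{S_j}_{i_{j-1}i_j}\,\big|\,S_{j-2}\big]\le1/N .
\end{equation}
Summing the diagonal and off-diagonal terms of $H(T)$ proves (i).

For (ii), regard $\mu$ as fixed. The events $B_j=\{H(S_j)\ge20\mu n\}$ increase with
$j$. Suppose that $P(B_{n+1})\ge1/n$. Let $\kappa=2(\log n)/k$, and choose
$j\in[n+1,n+1+2k]$ to minimize $P(B_j)e^{-\kappa j}$. Comparison with the right end
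point shows that $j>n+1+k$. Also $j\le2n$. By minimality,
\begin{equation}\label{eq:flat}
P(B_{j-t}^c\mid B_j)\le1-e^{-\kappa t}\le\kappa t\qquad(0\le t\le k).
\end{equation}
On $B_j$, define a graph on $S_j$ by joining $i$ and $l$ when
$H(S_j\setminus\{i,l\})<20\mu n$. Write $M=M^{S_j}$. We split
$H(S_j)=\sum_{i,l}y_iy_lM_{il}$ into diagonal terms, non-edges and edges, and bound
the expectation of each part given $B_j$.

By \eqref{eq:azuma}, the diagonal terms contribute at most
$9\mu n+2k+1+2n^2\pi_0\le12\mu n$.

The last two points form a non-edge exactly on $B_{j-2}\subseteq B_j$. By
exchangeability and \eqref{eq:pair}, the non-edges contribute at most
$j^2/N\le4\mu n$.

Let $e$ be the number of edges and $\nu$ the size of a largest matching. Every edge
meets one of the $2\nu$ matched vertices, and the rows of $M$ have norm at most one.
So the edge terms sum to at most $2\sqrt{2\nu e}$. By \eqref{eq:flat} with $t=2$,
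\[
\E(e\mid B_j)\le\kappa j^2=O(n\log n).
\]
Next take $t=\lceil n^{2/3}\rceil$. If $\nu\ge2j^2/t^2$, the number of matching edges
inside a uniform $t$-subset of $S_j$ has mean at least one. Its variance is at most
its mean, since the indicators are negatively correlated. It is therefore positive
with probability at least $1/2$. Deleting a set that contains an edge brings $H$
below $20\mu n$, so \eqref{eq:flat} gives $P(\nu\ge2j^2/t^2\mid B_j)\le2\kappa t$.
Thus
\[
\E(\nu\mid B_j)\le2j^2/t^2+\kappa tj=O(n^{2/3}\log n).
\]
By the Cauchy--Schwarz inequality, the edges contribute $O(n^{5/6}\log n)$.

Altogether $20\mu n\le\E\{H(S_j)\mid B_j\}\le16\mu n+O(n^{5/6}\log n)$, with a
constant depending only on $\mu$. This is false for $n\ge C_\mu$.
\end{proof}

\subsubsection{Many residual degrees of freedom}

When $\tau$ is not small, many unobserved points have a large weight $w_i$. We show
that these points are predicted with moderate error, so that adding one of them
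changes $V$ little. We also show that the expected increment hardly depends on how
the added point is weighted.

\begin{lemma}\label{lem:large}
If $\tau\ge8\mu$, then $\E\{V(T)-V(S)\}\le C\mu^{-3/2}\sqrt{vN\log n}+C/\mu$.
\end{lemma}

\begin{proof}
\emph{Step 1: the weights are not too small.} Let $\bar w(A)$ be the average of
$w_i(A)$ over $i\notin A$, and let $\tilde w(A)$ be the average over all $i$. Then
$\tilde w(A)-|A|/N\le\bar w(A)\le\tilde w(A)$. The events
$F_j=\{\tilde w(S_j)<2\mu\}$ decrease with $j$. For $n-2k\le j<n$,
\eqref{eq:azuma} shows that $\tr M^{S_{j+1}}\ge7\mu n-2k\ge4\mu n$ with probability
at least $1-\pi_0$. By exchangeability,
\[
4\mu\{P(F_{j+1})-\pi_0\}
\le\E\Big[\mathbf 1_{F_{j+1}}\frac{\tr M^{S_{j+1}}}{j+1}\Big]
=\E\big[\mathbf 1_{F_{j+1}}w_{i_{j+1}}(S_j)\big]
\le\E\big[\mathbf 1_{F_j}\bar w(S_j)\big]\le2\mu P(F_j).
\]
Iterating gives $P(F_{n-k})\le2^{-k}+2\pi_0\le1/n$. From now on $A=S_{n-k}$. Since
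$0\le V(T)-V(S)\le n$, the event $F_{n-k}$ contributes at most $1$ to the expected
increment. In Steps 2 and 3 we work on its complement, where $\bar w(A)\ge\mu$.

\emph{Step 2: reweighting the added point.} For $i\notin A$ put
$u_i=w_i(A)/\bar w(A)$. These numbers lie in $[0,1/\mu]$ and have mean one, so their
variance is at most $1/\mu$. Given $A$ and $T$, the point $z$ is uniform on
$T\setminus A$. Given $A$ and $S$, it is uniform on $S^c$. Using
$\sum_{i\notin A}(1-u_i)=0$, we obtain
\begin{align*}
\E\big[(1-u_z)\{V(T)-V(S)\}\mid A\big]
&=\E\Big[V(T)\frac{\sum_{i\in T\setminus A}(1-u_i)}{k+1}
+V(S)\frac{\sum_{i\in S\setminus A}(1-u_i)}{N-n}\,\Big|\,A\Big]\\
&\le2\,\big\{\E[V(T)^2\mid A]/(\mu k)\big\}^{1/2}.
\end{align*}
The inequality uses Cauchy--Schwarz, the variance bound for sampling without
replacement, $V(S)\le V(T)$ and $N-n\ge k$. As $\E V(T)^2\le n^2v$, this part
contributes at most $2\sqrt{nv}/\mu$.

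\emph{Step 3: the weighted increment.} Write $w_i=w_i(A)$ and define, in
$\R^{A^c}$,
\[
a_i=\sqrt{w_i}\,(Q^A)^{1/2}e_i,\qquad
\Gamma=\frac1{|A^c|}\sum_{i\notin A}a_ia_i',\qquad
b=(Q^A)^{-1/2}g^S_{A^c},
\]
where the $e_i$ are coordinate vectors. Then $\|a_i\|=1$ and
$a_i'b=\sqrt{w_i}\,g^S_i$. Since $g^S$ vanishes on $S$, we have
$\|b\|^2=(g^S)'Q^{-1}g^S$, and $b$ is orthogonal to $a_i$ for $i\in S\setminus A$.

We use the following matrix Chernoff bound \citep{Tropp12}. Take $k$ independent
positive semidefinite matrices of order at most $N$, each with mean $I$ and norm at
most $L$. Then their average is $\succeq I/2$ with probability at least
$1-Ne^{-k/(8L)}$. Let $\gamma=48(\log n)/k\le1$, and apply this to
\[
(\Gamma+\gamma I)^{-1/2}(a_ia_i'+\gamma I)(\Gamma+\gamma I)^{-1/2},
\]
with $i$ uniform on $A^c$ and $L=2/\gamma$. With probability at least $1-1/n$, every
vector $x$ orthogonal to the $k$ sampled $a_i$ satisfies
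$\gamma\|x\|^2\ge\frac12x'(\Gamma+\gamma I)x$, that is, $x'\Gamma x\le\gamma\|x\|^2$.
The indices obtained in $k$ draws with replacement can be completed to a uniform
$k$-subset, so the same statement holds for $S\setminus A$. When it holds,
\[
\E\big[w_z(g^S_z)^2\mid i_1,\dots,i_n\big]=\frac{N-n+k}{N-n}\,b'\Gamma b
\le2\gamma\,(g^S)'Q^{-1}g^S .
\]
The event that it fails contributes at most $1/\mu$ to $\E[u_z\{V(T)-V(S)\}]$. By
Lemma~\ref{lem:convex}(i),
\[
u_z\{V(T)-V(S)\}\le\mu^{-1}|r^T_z|\,\sqrt{w_z}\,|g^S_z| ,
\]
and $\E(r^T_z)^2=\E\|r^T\|^2/(n+1)\le2v$. By Cauchy--Schwarz and
Lemma~\ref{lem:convex}(iii), the remaining contribution is at most
$\mu^{-1}\sqrt{2v}\sqrt{8\gamma nN}\le C\mu^{-3/2}\sqrt{vN\log n}$. Adding the
contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Since $W_0\le n$, we may assume that $n$ is large.

For the first bound in \eqref{eq:incr}, let $\mu_0=\delta_n^{1/5}$ and
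$N=\lceil n/\mu_0\rceil$. Lemmas \ref{lem:convex}(ii) and \ref{lem:small}(i) give
$v\le C(\tau+\mu_0)$. If $\tau\le8\mu_0$, then $\E W_0\le nv\le Cn\mu_0$. Otherwise
apply Lemma~\ref{lem:large} with $\mu=\tau/8\ge\mu_0$. Then $v\le C\mu$, and
\[
\E W_0\le C\mu^{-1}\sqrt{N\log n}\le C\mu_0^{-3/2}\sqrt{n\log n}=Cn\mu_0 .
\]

For the second bound, let $\mu=\theta^2/220$ and $N=\lceil n/\mu\rceil$. If
$\tau\ge8\mu$, Lemma~\ref{lem:large} gives
$\E W_\theta\le\E W_0\le C_\theta\sqrt{n\log n}$. Suppose that $\tau<8\mu$. If
$W_\theta>0$ then $V(T)>\theta n$, and so $H(T)\ge20\mu n$ by
Lemma~\ref{lem:convex}(ii). Lemma~\ref{lem:small}(ii) now gives $\E W_\theta\le1$.

Lemma~\ref{lem:convex}(i) gives $n\Delta_n^2\le2W_0$, which proves the first bound
in \eqref{eq:stab}. For the second, take $\theta=\epsilon^2/4$. If
$\Delta_n>\epsilon$, then $W_\theta\ge W_0-\theta n\ge\theta n$, and Markov's
inequality applies.
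\end{proof}

\subsection{Coverage given the training data}

Let $\hat F$ be the empirical distribution function of
$|\hat r_1|,\dots,|\hat r_n|$. For tolerances $\epsilon,\eta\in(0,1)$ define
\[
\hat L_\alpha=\hat F(\hat q_{\alpha+\eta}-\epsilon)-\eta,\qquad
\hat U_\alpha=\hat F(\hat q_{\alpha-\eta}+\epsilon)+\eta .
\]

\begin{theorem}\label{thm:cov}
Let $\Omega$ be a symmetric penalty and suppose that $|Y|\le1$.
\begin{enumerate}
\item[(a)] With probability at least $1-C_{\epsilon,\eta}\delta_n^{1/2}$, for all
$\alpha\in(0,1)$,
\begin{equation}\label{eq:cert}
\hat L_\alpha\le P_D(Y_{n+1}\in\hat C_\alpha\cap\hat I_\alpha)
\le P_D(Y_{n+1}\in\hat C_\alpha\cup\hat I_\alpha)\le\hat U_\alpha .
\end{equation}
\item[(b)] With probability at least $1-C_{\epsilon,\eta}\delta_n^{1/5}$, for all
$\alpha\in(0,1)$,
\begin{equation}\label{eq:infl}
P_D(Y_{n+1}\in\hat C^{\,\epsilon}_\alpha)\ge1-\alpha-2\eta .
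\end{equation}
\item[(c)] Fix $\lambda_0>0$ and $\Lambda\ge0$. With probability at least
$1-C_{\epsilon,\eta}(1+\Lambda)\delta_n^{1/10}$, both \eqref{eq:cert} and
\eqref{eq:infl} hold for all $\alpha$ and all penalties $\lambda\Omega$ with
$\lambda_0\le\lambda\le\lambda_0e^{\Lambda}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\hat m$ be the largest fraction of the $|\hat r_i|$ in a closed interval of
length $\epsilon$. Then $\hat L_\alpha\ge1-\alpha-2\eta-\hat m$ and
$\hat U_\alpha\le1-\alpha+2\eta+\hat m+2/n$. So the conditional coverage of the
unmodified set tends to $1-\alpha$ in probability along any sequence of problems in
which $\hat F$ converges in probability to a continuous distribution function. Some
allowance for ties is necessary, since $Y\equiv0$ gives coverage one.
\end{remark}

\begin{remark}
By (c), $\lambda$ may be any function of the training data with values in a fixed
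range of logarithmic length $o(\delta_n^{-1/10})$. This includes cross-validation
over any range of polynomial width. The tuning need not be repeated with the test
point included.
\end{remark}

The passage from stability to coverage uses the second moment argument of
\citet{RW78}, and is close to the results of \citet{LB25} and \citet{Amann25}. To
obtain the optimal rate in (a) we need the following $L^2$ form.

\begin{lemma}\label{lem:loo}
Let $T=\{1,\dots,n+1\}$ and $S=\{1,\dots,n\}$. For $i\in A\subseteq T$, let
$\psi_i(A)\in[0,1]$ be a fixed function of $Z_i$ and the unordered sample
$(Z_l)_{l\in A}$. Put $\sigma=\|\psi_1(T)-\psi_1(S)\|_{L^2}$. Then
\[
\Big\|\E_D\psi_{n+1}(T)-\frac1n\sum_{i=1}^n\psi_i(S)\Big\|_{L^2}
\le4\sigma+\frac2{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\E_i$ denote integration over $Z_i$. Put $\bar\psi_i=\E_i\psi_i(T)$ and
$\xi_i=\psi_i(T)-\bar\psi_i$. For $l\ne i$, define $\xi_i^l$ in the same way from
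$\psi_i(T\setminus\{l\})$. It does not depend on $Z_l$, and
$\E_i\xi_i=\E_i\xi_i^l=0$. Therefore
\[
\E\,\xi_i\xi_l=\E(\xi_i-\xi_i^l)(\xi_l-\xi_l^i)\le\sigma^2 ,
\]
and the average of the $\xi_i$ has norm at most $\sigma+1/\sqrt n$. Next,
$\E_i\psi_i(T\setminus\{l\})=\E_l\psi_l(T\setminus\{i\})$, so
$\|\bar\psi_i-\bar\psi_l\|_{L^2}\le2\sigma$. Hence the average of the $\bar\psi_i$ is
within $2\sigma$ of $\bar\psi_{n+1}=\E_D\psi_{n+1}(T)$. Finally, the averages of the
$\psi_i(T)$ and of the $\psi_i(S)$ are within $\sigma+1/n$ of each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
We may assume that $n\ge4/\eta$. Let $h=\epsilon/3$ and
$J=\lceil2/(h\sqrt\eta)\rceil$. For $0\le j\le J$, let $\phi_j(r)$ equal $1$ for
$|r|\le jh$, equal $0$ for $|r|\ge(j+1)h$, and be linear in $|r|$ in between. Write
$r_{n+1}=r_{n+1}(Y_{n+1})$ and define
\[
G=\max_{0\le j\le J}\Big|\E_D\phi_j(r_{n+1})-\frac1n\sum_{i=1}^n\phi_j(\hat r_i)\Big|
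+(\E_D\Delta_n^2)^{1/2}.
\]

We first show that $G\le h\eta/4$ implies \eqref{eq:cert} and \eqref{eq:infl}. Let
$F(t)=P_D(|r_{n+1}|\le t)$. Then
\begin{equation}\label{eq:levy}
\hat F(t-2h)-\eta/2\le F(t)\le\hat F(t+2h)+\eta/2\quad\text{for all }t.
\end{equation}
For $t<0$ this is trivial. For $jh\le t<(j+1)h$ with $0\le j<J$, it follows from
$\phi_{j-1}(r)\le\mathbf 1(|r|\le t)\le\phi_{j+1}(r)$, where $\phi_{-1}=0$. The lower
bound for $j=J$ follows in the same way. Since $\sum\hat r_i^2\le n$, we have
$\hat F(Jh)\ge1-\eta/4$. This gives the upper bound for $t\ge Jh$ and, using
$\phi_J$, the lower bound for $t\ge(J+1)h$.

By Markov's inequality, $\Delta_n^2\le h^2\eta$ with conditional probability at least
$1-\eta/2$. On this event at most $\lfloor\eta n\rfloor$ training residuals move by
more than $h$. Hence both $q_\alpha(Y_{n+1})$ and $\hat q_\alpha$ lie in
$[\hat q_{\alpha+\eta}-h,\ \hat q_{\alpha-\eta}+h]$. With \eqref{eq:levy} this gives
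\eqref{eq:cert}. It also shows that the left side of \eqref{eq:infl} is at least
\[
F(\hat q_{\alpha+\eta}+2h)-\eta/2\ge\hat F(\hat q_{\alpha+\eta})-\eta\ge1-\alpha-2\eta .
\]

\emph{Part (b).} Apply Lemma~\ref{lem:loo} with $\psi_i(A)=\phi_j(r^A_i)$, where
$r^A$ is the residual vector of the fit on $A$. Then
$\sigma^2\le h^{-2}\E\Delta_n^2$, and Theorem~\ref{thm:stab} gives
\begin{equation}\label{eq:G}
\E G^2\le C_{\epsilon,\eta}\delta_n^{1/5}.
\end{equation}
Markov's inequality proves (b).

\emph{Part (a).} Let $\theta=\epsilon^2\eta/32$. If $V_n\le2\theta n$, then
$\hat F(\epsilon/2)\ge1-\eta/2$, and so $\hat q_{\alpha+\eta}\le\epsilon/2$. In this
case $\hat L_\alpha\le0$ and $\hat U_\alpha\ge1$, so \eqref{eq:cert} holds.

For the other case put $\chi(x)=\min\{1,(x-\theta n)_+/(\theta n)\}$, and apply
Lemma~\ref{lem:loo} with $\psi_i(A)=\chi(V(A))\phi_j(r_i^A)$. When $\chi(V_n)>0$ we
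have $n\Delta_n^2\le2W_0=2W_\theta$. Thus
\[
\sigma^2\le2\,\E\{\chi(V_{n+1})-\chi(V_n)\}^2+2h^{-2}\,\E\{\chi(V_n)^2\Delta_n^2\}
\le\Big(\frac2{\theta n}+\frac4{h^2n}\Big)\E W_\theta .
\]
On $\{V_n>2\theta n\}$, which is determined by $D$, we have
$\chi(V_n)=\chi(V_{n+1})=1$. By \eqref{eq:incr},
$\E[G^2\mathbf 1(V_n>2\theta n)]\le C_{\epsilon,\eta}\delta_n^{1/2}$, which proves (a).

\emph{Part (c).} Let $r$ and $\tilde r$ be the residual vectors of a sample of size
$m$ at $\lambda$ and $\tilde\lambda$. Condition \eqref{eq:opt} gives
$\langle r/\lambda-\tilde r/\tilde\lambda,\ \tilde r-r\rangle\ge0$, and hence
\[
\|\tilde r-r\|\le|\tilde\lambda/\lambda-1|\,\|r\|\le|\tilde\lambda/\lambda-1|\sqrt m .
\]
So the residual vector $r^{(s)}$ is $\sqrt m$-Lipschitz in $s=\log\lambda$. On an
interval $[s_0,s_0+d]$,
\[
\sum_i\sup_s|r_i^{(s)}-r_i^{(s_0)}|^2
\le d\int_{s_0}^{s_0+d}\|\partial_sr^{(s)}\|^2\,\mathrm ds\le d^2m .
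\]
We use this for $m=n$ and $m=n+1$. In the second case, by exchangeability, the term
of the test point has expectation at most $d^2$. Take $d=\delta_n^{1/10}$. Then
\eqref{eq:G} at $s_0$ and the triangle inequality give
$\E\sup_sG^2\le C_{\epsilon,\eta}d^2$ on each such interval. Markov's inequality and
a union bound over at most $1+\Lambda/d$ intervals prove (c).
\end{proof}

\subsection{When can the conformal set be replaced by an interval?}

By \eqref{eq:cert}, the sets $\hat C_\alpha$ and $\hat I_\alpha$ disagree about
$Y_{n+1}$ with conditional probability at most $\hat U_\alpha-\hat L_\alpha$, a
quantity known from the training fit. The second set is always an interval, and
needs no search over $y$. The argument uses monotonicity of a dual variable, as
\citet{GCC25} do for quantile regression.

\begin{lemma}
Suppose that $q=\hat q_\alpha<\infty$, and let $\mathcal B_\pm$ be the set of
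minimizers of $\mathcal L(\beta)\mp qX_{n+1}'\beta$. Then $\hat I_\alpha$ is the
closed interval with end points
\[
-q+\inf_{\beta\in\mathcal B_-}X_{n+1}'\beta\qquad\text{and}\qquad
q+\sup_{\beta\in\mathcal B_+}X_{n+1}'\beta .
\]
If $\mathcal B_-$ or $\mathcal B_+$ is empty, the interval is unbounded on that side.
\end{lemma}

\begin{proof}
Let $r$ and $\tilde r$ be the residual vectors for two response vectors $\mathbf y$
and $\tilde{\mathbf y}$ on the same design. Adding the two conditions \eqref{eq:opt}
gives
\begin{equation}\label{eq:firm}
\|r-\tilde r\|^2\le\langle r-\tilde r,\ \mathbf y-\tilde{\mathbf y}\rangle .
\end{equation}
So $r_{n+1}(y)$ is continuous and nondecreasing. It vanishes at
$y=X_{n+1}'\hat\beta$. A vector $\beta$ solves the augmented problem exactly when
$(y-X_{n+1}'\beta)X_{n+1}\in\partial\mathcal L(\beta)$. Hence
\[
\{y:r_{n+1}(y)=\pm q\}=\{\pm q+X_{n+1}'\beta:\beta\in\mathcal B_\pm\},
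\]
and the claim follows from the intermediate value theorem.
\end{proof}

\subsection{Extension to unbounded responses and robust losses}

\paragraph{Unbounded responses.} Clip the responses to $[-B,B]$ and divide them by
$B$. The rescaled penalty $\Omega(B\,\cdot)/B^2$ is again symmetric. By
\eqref{eq:firm}, the residual vector is $1$-Lipschitz in the responses.
Theorem~\ref{thm:stab} therefore gives, for every $B>0$,
\[
\|\Delta_n\|_{L^2}\le CB\,\delta_n^{1/10}+3\,\|(|Y|-B)_+\|_{L^2}.
\]
The proof of Theorem~\ref{thm:cov}(b) yields both \eqref{eq:cert} and
\eqref{eq:infl}. It uses boundedness only through $\E\Delta_n^2$ and the choice of
$J$, for which $\sum\hat r_i^2\le\sum Y_i^2=O_P(n)$ is enough. So along any sequence
of problems with $Y^2$ uniformly integrable, $\E\Delta_n^2\to0$, and both coverage
bounds hold with probability tending to one.

\paragraph{Robust losses.} Let $\ell$ be an even convex loss with $\ell(0)=0$ and a
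$1$-Lipschitz derivative $\dot\ell$, such as the Huber loss. By convex duality,
$\ell(t)=\min_x\{\frac12(t-x)^2+\omega(x)\}$, where the symmetric penalty $\omega$ is
the conjugate of $\ell^*(u)-u^2/2$. The optimal $t-x$ equals $\dot\ell(t)$. Append an
$N\times N$ identity matrix to $\mathbf X$, and penalize each new coefficient by
$\omega$. The robust problem becomes least squares with a symmetric penalty. Hence
Theorem~\ref{thm:stab} and Theorem~\ref{thm:cov}(a,b) hold with every residual $r$
replaced by $\dot\ell(r)$. If $\dot\ell$ is strictly increasing, this replacement
does not change $\hat C_\alpha$ or $\hat I_\alpha$.

\section{Examples}\label{sec:ex}

Both examples use $\alpha=0.1$ and an arbitrary $\lambda>0$. We analyze each without
the $\ell_1$ term first. Multiplying the covariates by a large constant is equivalent
to making $\lambda$ small. For fixed $n$, all residuals then converge to the ones
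analyzed.

\subsection{The rate cannot be improved}

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\epsilon,\eta>0$ with the following property. For all
large $n$ there is a distribution with $|Y|\le1$ and $p=\lfloor n/2\rfloor+1$ for which
the Lasso satisfies
\[
P(\Delta_n>\epsilon)\ge c/\sqrt n,\qquad
P\{P_D(Y_{n+1}\in\hat C_\alpha)<\hat L_\alpha\}\ge c/\sqrt n .
\]
\end{theorem}

\begin{proof}
A point is of type 1 or type 2 with equal probability. Type 1 has $X\sim N(0,I_p)$
and $Y=0$. Type 2 has $X=n^{-1/2}e_1$ and $Y$ uniform on $[0,1]$. We condition
throughout on the event that exactly $p-1$ training points have type 1, which has
probability of order $n^{-1/2}$. There are then $m=\lceil n/2\rceil$ training points
of type 2. Let $\bar Y$ be their mean response.

With $p-1$ points of type 1, least squares can fit them exactly for any value of
$\beta_1$. Their residuals are zero, and the type 2 residuals are $Y_i-\bar Y$. Hence
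$\hat F(t)\to1/2+t$ uniformly on $[0,1/2]$. For small $\epsilon$ and $\eta$ this gives
$\hat L_\alpha\to1-\alpha-2\eta-\epsilon$ in probability. If the test point has type
2, the same description applies to the augmented fit. By exchangeability the point is
missed with probability $\lfloor\alpha(n+1)\rfloor/(m+1)\to2\alpha$.

Suppose that the test point has type 1. The type 1 covariates now form a square
Gaussian matrix. Let $a$ be the first row of its inverse. Then $\zeta=\|a\|^{-2}$ has
the $\chi^2_1$ law, and $a/\|a\|$ is uniform on the sphere and independent of
$\zeta$. Given the type 2 fitted value $t=\beta_1/\sqrt n$, the shortest vector of
type 1 residuals is $-\sqrt n\,t\,a/\|a\|^2$. Its squared norm is $n\zeta t^2$.
Minimizing over $t$ gives
\[
t=\frac{m\bar Y}{m+n\zeta}\in[0,1],
\]
so the type 2 residuals lie in $[-1,1]$.

If $\zeta\in[1/2,1]$ and $\bar Y\ge0.45$, then $n\zeta t^2\ge n/90$. Thus
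$\Delta_n>0.1$ with probability bounded away from zero. Suppose also that the test
coordinate of $\sqrt p\,a/\|a\|$ exceeds $10$ in absolute value. Then the absolute test
residual exceeds $1$, and at most $p/100$ residuals are as large, so the point is
missed. The probability of this tends to
\[
c_0=P(1/2\le\chi_1^2\le1)\,P(\chi_1^2>100)>0 .
\]

The mean conditional coverage is therefore at most $1-\alpha-c_0/2+o(1)$. By Markov's
inequality, the coverage is below $1-\alpha-c_0/4$ with probability at least
$c_0/4-o(1)$. Taking $\epsilon=\eta=c_0/20$ proves both claims for least squares.

Now let the scale of the covariates grow with $n$ fixed. A miss is a strict inequality
between continuous functions of the residuals, and $\hat L_\alpha$ converges almost
surely. By Fatou's lemma, the claims hold for the Lasso at a large enough scale, with
a smaller $c$.
\end{proof}

\subsection{Symmetry cannot be dropped}\label{sec:nn}

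The nonnegative Lasso has $\Omega(\beta)=\lambda\|\beta\|_1$ for $\beta\ge0$ and
$\Omega(\beta)=\infty$ otherwise. It meets every requirement of a symmetric penalty
except evenness. We show that it can reproduce the modular sum construction of
\citet{BB23}.

\begin{theorem}\label{thm:nn}
There is a sequence of distributions with $Y\equiv1$ for which the nonnegative Lasso
satisfies $P(\Delta_n>1/3)\to1$ and
\[
P\{P_D(Y_{n+1}\in\hat C^{\,1/3}_\alpha)\le1/n\}\ge1/20-o(1).
\]
\end{theorem}

\begin{proof}
Let $N=20n^3$. For each $T\subset\{1,\dots,N\}$ of size $n+1$, define a vector $u^T$
supported on $T$. For $i\in T$, set $u^T_i=2$ if $\sum_{l\in T\setminus\{i\}}l$ is
divisible by $20$, and $u^T_i=1$ otherwise. Let $\mathcal K$ be the convex cone
generated by these vectors. It is polyhedral, so $\mathcal K=\{u:\mathbf X'u\le0\}$
for some matrix $\mathbf X$ with $N$ rows. Let $X$ be a uniformly chosen row.

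Suppose that the sampled row indices are distinct and form a set $A$. By Moreau's
decomposition, the residual vector of nonnegative least squares is the projection of
$\mathbf 1_A$ onto the part of $\mathcal K$ supported on $A$. The generators are
nonnegative, so this part is $\{0\}$ when $|A|=n$, and is the ray through $u^A$ when
$|A|=n+1$. Thus the training residuals vanish, and the augmented residuals are $cu^A$
with $c=\sum_iu_i^A/\|u^A\|^2\in[1/2,1]$. In particular $\Delta_n\ge1/2$ with
probability tending to one.

The coordinates of $u^A$ equal to $2$ lie in one residue class modulo $20$. With
probability $1/20-o(1)$, the training indices are distinct, their sum is divisible by
$20$, and no class contains more than $0.06n$ of them. For every test index not among
them, we then have $r_{n+1}(1)=2c$ and $q_\alpha(1)=c$. So the inflated set has
conditional coverage at most $n/N$. There are finitely many possible samples, so these
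conclusions persist for the nonnegative Lasso once $\mathbf X$ is multiplied by a large
constant.
\end{proof}

\section{Discussion}\label{sec:disc}

For a fixed tolerance, the worst-case probability that conditional coverage fails is
now known in three settings. It is exponentially small for split conformal prediction
\citep{Vovk12}. It is $n^{-1/2}$ up to a logarithm, in the sense of \eqref{eq:cert},
for full conformal prediction with a symmetric penalty. It is bounded away from zero
for general convex penalties. The residual stability that \citet{Lei17} observed
numerically thus holds for every distribution with a bounded response, when measured
by $\Delta_n$.

Several questions remain. The exponent $1/5$ for $\E\Delta_n^2$ is probably not
optimal, and Theorem~\ref{thm:lower} shows only that it cannot exceed $1/2$. Our
constants are large, so Theorem~\ref{thm:cov} does not yet give numerically useful
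error bars at moderate $n$. The example in Theorem~\ref{thm:nn} has a very large
dimension, and we do not know whether the nonnegative Lasso can fail with $p$
polynomial in $n$. Finally, the proof uses a loss that grows on both sides of the
response. It does not cover logistic regression or support vector machines.

\end{document}
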